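\documentclass[reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,enumitem,booktabs,hyperref}
\setlist[enumerate]{label=(\roman*),nosep}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{nota}[equation]{Notation}
\newcommand{\newterm}[1]{\emph{\textbf{#1}}}
\newcommand{\cstars}{$\sigma C^*$-algebra}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\BB}{\mathbb B}
\newcommand{\WW}{\mathsf W}
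\newcommand{\Linf}{\mathscr L^\infty}
\newcommand{\QP}{\mathsf{QProj}}
\newcommand{\QAlg}{\sigma\mathsf{QAlg}}
\newcommand{\QMeas}{\mathsf{QMeas}}
\newcommand{\QStoch}{\mathsf{QStoch}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\SigmaC}{\sigma\mathsf C^*_\sigma}
\newcommand{\SigmaCcpu}{\sigma\mathsf C^*_{\sigma\mathrm{cpu}}}
\newcommand{\cp}[3]{\langle #1|#2|#3\rangle}
\DeclareMathOperator*{\Lim}{Lim}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}

\title{Measurable Gelfand duality without commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Measurable Gelfand duality, due to Fritz and Lorenzin, relates measurable spaces to commutative monotone $\sigma$-complete $C^*$-algebras. We extend it to all monotone $\sigma$-complete $C^*$-algebras.

The measurable sets of our quantum measurable spaces are required to be closed only under complements, countable orthogonal sums and operations on an ancilla. We prove that the measurable elements then form a $C^*$-algebra, and we obtain an idempotent adjunction that has the commutative one as a special case. It restricts to an equivalence with the $\sigma$-representable algebras, which include all Pedersen--Baire envelopes, and its point-free form is an equivalence with no restriction at all. In contrast to the commutative theory, the whole adjunction extends to Markov kernels and $\sigma$-normal cpu maps.

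We also answer a question of Fritz and Lorenzin on the Baire part of the duality: there is a compact Hausdorff space that is not Baire isomorphic to any Stone space.
\end{abstract}
\tableofcontents

\section{Introduction}

\subsubsection*{Motivation}

The definition of a measurable space involves no linear structure. Sums of measurable functions and integrals are derived from complements and countable unions. Fritz and Lorenzin express this as a duality. Their main result, \emph{measurable Gelfand duality}, is a contravariant idempotent adjunction between measurable spaces and commutative monotone $\sigma$-complete $C^*$-algebras, or commutative \cstars{}s for short \cite[Theorem~4.2.5]{FL}. It rests on an equivalence between these algebras and Boolean $\sigma$-algebras \cite[Theorem~4.1.34]{FL}, and it restricts to equivalences for sober, Baire and standard Borel spaces. These equivalences extend to Markov kernels, although the adjunction does not \cite[Proposition~4.3.6, Remark~4.3.9]{FL}.

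On this basis they propose general \cstars{}s as noncommutative measurable spaces. In the noncommutative case, however, only the algebraic side of the duality is available. Our aim is to supply the other side. The obvious candidate, the orthomodular lattice of projections, is not enough, since it cannot distinguish an algebra from its opposite. We show that it is enough to let the system be accompanied by an ancilla, much as one does in the definition of complete positivity.

\subsubsection*{Related work}

Loregian and Lorenzin \cite{LL} have recently proved that \cstars{}s are monadic over $C^*$-algebras, and equipped them with a Giry-type comonad and a maximal tensor product. These results concern the algebraic side. The use of $W^*$-algebras as quantum sets follows Kornell \cite{Kor}.

Recovering an algebra from a lattice goes back to von Neumann's coordinatization theorem, which needs modularity, and to Sol\`er's theorem, whose lattice form needs atoms and the covering law; see \cite{Hol}. Building on Dye's theorem, Heunen and Reyes \cite{HR} embedded $AW^*$-algebras fully and faithfully into lattices acted on by their own symmetry groups. In our setting the acting monoid is fixed, and every object satisfying the axioms comes from an algebra. Our first axiom is the notion of adjoint used by Foulis \cite{Fou}. Deducing monotone completeness from sums of isometries is an idea of Christensen and Pedersen \cite{CP}, with a categorical counterpart due to Di Meglio and Heunen \cite{DH}. Our integration theorem is a relative of the Mackey--Gleason theorem for $W^*$-algebras \cite{BW}. It assumes covariance with respect to the ancilla, and its proof does not use Gleason's theorem.

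Chigogidze \cite{Chi} studied Baire isomorphisms of nonmetrizable compacta by factoring them through metrizable quotients, and showed that those of the first level preserve dimension. We use the same factorization method for arbitrary Baire isomorphisms.

\subsubsection*{Overview}

A \newterm{quantum $\sigma$-algebra} is a $\sigma$-orthomodular poset on which the bounded operators on $\ell^2$ act, compatibly with adjoints and linear combinations (Definition~\ref{def:qalg}). We prove that quantum $\sigma$-algebras are equivalent to \cstars{}s (Theorem~\ref{thm:equiv}), and that covariant $\sigma$-additive measures on them correspond to $\sigma$-cpu maps (Theorem~\ref{thm:int}). The main step is a lifting lemma, which lets us construct the algebra by a calculus of fractions.

A \newterm{quantum measurable space} is a $W^*$-algebra with a quantum $\sigma$-algebra of projections. Our main result is a contravariant idempotent adjunction between these spaces and all \cstars{}s, with deterministic morphisms (Theorem~\ref{thm:main}) and with probabilistic ones (Theorem~\ref{thm:prob}). Allowing only the $W^*$-algebras $\ell^\infty(S)$ gives back the adjunction of \cite{FL}. Table~\ref{tab} lists the resulting equivalences. The probabilistic duality is also symmetric monoidal (Proposition~\ref{prop:tensor}).

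\begin{table}[ht]
\centering
\begin{tabular}{lll}
\textit{Spaces} & \textit{\cstars{}s} & \textit{Morphisms}\\
\toprule
Abstract (quantum $\sigma$-algebras) & All & Both kinds\\
Sober & $\sigma$-representable & Both kinds\\
Atomic & Purely $\sigma$-representable & Probabilistic\\
Baire & Pedersen--Baire envelopes & Both kinds\\
Standard Borel & Envelopes of separable algebras & Both kinds
\end{tabular}
\caption{The noncommutative equivalences.}\label{tab}
\end{table}

Fritz and Lorenzin leave open whether, in the commutative case, the Baire equivalence factors through Baire envelopes of Boolean algebras, as a generalization of Kuratowski's theorem would imply \cite[Section~1]{FL}. It does not: a Baire $\sigma$-algebra can force every compatible compact topology to have arbitrarily large dimension (Theorem~\ref{thm:dim}).

\subsubsection*{Structure of the paper}

Section~\ref{sec:stab} adjoins an ancilla to a \cstars{}. Section~\ref{sec:qalg} introduces quantum $\sigma$-algebras and reconstructs a \cstars{} from each of them. Section~\ref{sec:dual} contains the dualities. Section~\ref{sec:baire}, which is independent of the others, treats Baire isomorphisms.

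\subsubsection*{Preliminaries}

We use the terminology of \cite{FL}. All $C^*$-algebras, subalgebras and $*$-homomorphisms are unital. In a \cstars{}, every bounded increasing sequence of self-adjoint elements has a supremum, written $a_n\nearrow a$. Positive maps preserving these suprema are \emph{$\sigma$-normal}, and subspaces closed under them are \emph{$\sigma$-closed}. The $\sigma$-normal states, $*$-homomorphisms and completely positive unital maps are called \emph{$\sigma$-states}, \emph{$\sigma$-homomorphisms} and \emph{$\sigma$-cpu maps}. The last two give categories $\SigmaC$ and $\SigmaCcpu$. A \cstars{} is \emph{(purely) $\sigma$-representable} if its (pure) $\sigma$-states separate its elements. The \emph{Pedersen--Baire envelope} $\C^\infty$ of a $C^*$-algebra $\C$ is its $\sigma$-closure in $\C^{**}$.

\section{\texorpdfstring{$\sigma C^*$}{sigma C*}-algebras}\label{sec:stab}

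\subsection{Basic facts}

\begin{fact}[{\cite[Section~3]{FL}, \cite{SW}}]\label{fact:basic}
Let $\A$ be a \cstars{}.
\begin{enumerate}
\item If $a_n\nearrow a$, then $c^*a_nc\nearrow c^*ac$. A complex linear combination of bounded increasing sequences has a well-defined order limit $\Lim$, which commutes with left and right multiplication and with $\sigma$-normal maps.
\item $\A$ has a Borel functional calculus, which $\sigma$-homomorphisms preserve. Its projections span a dense subspace, and the supremum of an increasing sequence of projections is a projection.
\item Quotients by $\sigma$-closed ideals are \cstars{}s, with $\sigma$-normal quotient map, and $\A$ is such a quotient of $\A^\infty$. The $\sigma$-closure of a $C^*$-subalgebra of $\A$ is a \cstars{}.
\item The GNS representation of a $\sigma$-state is $\sigma$-normal.
\end{enumerate}
\end{fact}

By (i) and (ii), the projection $\supp(x)=\chi_{(0,\infty)}(xx^*)$ has the same left annihilator as $x$. We also recall that the \emph{multiplicative domain} of a cpu map $\phi$, which consists of the $a$ with $\phi(a^*a)=\phi(a)^*\phi(a)$ and $\phi(aa^*)=\phi(a)\phi(a)^*$, is a $C^*$-subalgebra over which $\phi$ is a bimodule map \cite[Theorem~3.18]{Pau}.

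\begin{nota}
The \newterm{ancilla} is $\ell^2$, and $\BB=\B(\ell^2)$. We write $e_{ij}$ for the matrix units and $E_N=\sum_{i\le N}e_{ii}$. We fix isometries $\iota_1,\iota_2\in\BB$, with adjoints $\pi_1,\pi_2$, and isometries $J_1,J_2,\ldots\in\BB$ such that
\[
\iota_1\pi_1+\iota_2\pi_2=1,\qquad \sum_nJ_nJ_n^*=1\quad\text{strongly}.
\]
In any algebra receiving a homomorphism from $\BB$, a $2\times2$ matrix $(x_{ab})$ stands for $\sum\iota_ax_{ab}\pi_b$. We write $x\oplus y$ for a diagonal matrix and $(x;y)=\iota_1x+\iota_2y$ for a column.
\end{nota}

\subsection{Stabilizations}

The following is the sequential version of a construction of Hamana \cite{Ham}.

\begin{defn}
A \newterm{stabilization} of a \cstars{} $\A$ is a \cstars{} $\R$ with a $*$-homomorphism $\BB\to\R$, suppressed from the notation, such that $E_N\nearrow1$ in $\R$ and $e_{11}\R e_{11}=\A$. The \newterm{entries} of $x\in\R$ are $x_{ij}=e_{1i}xe_{j1}$.
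\end{defn}

\begin{lem}\label{lem:stab}
Every \cstars{} $\A$ has a stabilization, and every stabilization has the following properties.
\begin{enumerate}
\item Taking entries is a bijection onto the matrices over $\A$ whose finite truncations are uniformly bounded. An element is positive if and only if all its truncations are.
\item We have $(x^*y)_{ij}=\Lim_N\sum_{k\le N}x_{ki}^*y_{kj}$. If $x_n\nearrow x$, then $x_{ij}=\Lim_n(x_n)_{ij}$. Both order limits are taken in $\A$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x_n\nearrow x$ and $c,d\in\R e_{11}$, polarization gives $c^*xd=\Lim c^*x_nd$ in $\A$. Applying this also to $E_N\nearrow1$ proves (ii).

From $x^*E_Nx\nearrow x^*x$ we get $\|x\|=\sup\|E_Nx\|$, and hence $\|x\|=\sup\|E_NxE_N\|$. This gives injectivity in (i). It also gives the positivity criterion, since a self-adjoint contraction $x$ is positive if and only if $\|1-x\|\le1$. For surjectivity, suppose that $y_k\in\R e_{kk}$ have bounded partial sums. Then $\sum y_ky_k^*$ is bounded, so the identity
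\[
4y_k=\sum_{m=0}^3\mathrm i^m(y_k+\mathrm i^me_{kk})(y_k+\mathrm i^me_{kk})^*
\]
shows that $y=\Lim_N\sum_{k\le N}y_k$ exists, and $ye_{kk}=y_k$. Given a bounded matrix $(a_{ij})$, take first $y_k=a_{kj}^*e_{1k}$ and call the result $c_j^*$. Taking next $y_j=c_je_{1j}$ yields an element with entries $a_{ij}$.

For existence, write $\A=\A_0/\I$ with $\A_0$ $\sigma$-closed in a $W^*$-algebra $\M$. Let $\A_0^s$ and $\I^s$ consist of the elements of $\M\mathbin{\bar\otimes}\BB$ with entries in $\A_0$ and $\I$, respectively. The polarization argument for (ii) shows that both are $\sigma$-closed and closed under products. For $x\in\A_0^s$ and $y\in\I^s$, we have $|(xy)_{ij}|^2\le\|x\|^2(y^*y)_{jj}\in\I$. So $\I^s$ is an ideal, and $\A_0^s/\I^s$ is a stabilization of $\A$.
\end{proof}

A $\sigma$-cpu map $\phi\colon\A\to\B$ can therefore be applied entrywise, giving a $\sigma$-normal map $\phi^s$ between stabilizations. This map is completely positive, because $M_n(\R)$ is a stabilization of $M_n(\A)$. It fixes $\BB$, so it is a $\BB$-bimodule map, and it is multiplicative if $\phi$ is. In particular the stabilization is unique, and we denote it by $\A^s$.

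\section{Quantum \texorpdfstring{$\sigma$}{sigma}-algebras}\label{sec:qalg}

\subsection{Basic definitions}

Consider a poset with bounds $0$ and $1$ and an order-reversing involution $\neg$, and write $p\perp q$ for $p\le\neg q$. It is a \emph{$\sigma$-orthomodular poset} if every pairwise orthogonal sequence has a supremum and $p\le q$ implies $q=p\vee(q\wedge\neg p)$. In that case $p\vee\neg p=1$, and $p\perp p$ only for $p=0$.

\begin{defn}\label{def:qalg}
A \newterm{quantum $\sigma$-algebra} is a $\sigma$-orthomodular poset $L$ with an action $(T,p)\mapsto T[p]$ of the multiplicative monoid $\BB$ such that, for all $p,q\in L$:
\begin{enumerate}[label=(Q\arabic*)]
\item $T[p]\perp q$ if and only if $p\perp T^*[q]$;
\item $\{T\in\BB\mid T[p]\le q\}$ is a linear subspace closed under strong limits of sequences.
\end{enumerate}
The morphisms of the category $\QAlg$ preserve $\neg$, countable suprema and the action.
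\end{defn}

One should think of $T[p]$ as the closure of the image of the subspace $p$ under $1\otimes T$.

\begin{rem}\label{rem:first}
By (Q1), $T[-]$ has the right adjoint $\neg T^*[\neg-]$. Thus it is monotone and preserves all existing suprema. By (Q2), $0[p]=0$ and nonzero scalars act trivially. For any sequence $(p_n)$, the elements $J_n[p_n]$ are pairwise orthogonal, and so
\[
\Big(\sum_n2^{-n}J_n^*\Big)\Big[\sup_nJ_n[p_n]\Big]=\sup_np_n.
\]
Hence $L$ is a $\sigma$-complete lattice. We put $p\oplus q=\iota_1[p]\vee\iota_2[q]$.
\end{rem}

\begin{ex}
For a \cstars{} $\A$, let $\QP(\A)$ be the poset of projections of $\A^s$, with $\neg p=1-p$ and $T[p]=\supp(Tp)$. Then $T[p]\perp q$ if and only if $qTp=0$. This gives an action satisfying (Q1) and the linearity in (Q2). Closure under limits amounts to the inequality $T[p]\le\sup_nT_n[p]$ for $T_n\to T$ strongly. This holds when $\A$ is a $W^*$-algebra. It passes to $\sigma$-closed subalgebras and to quotients, because $\sigma$-homomorphisms preserve supports and the joins $\supp(\sum2^{-n}p_n)$, and projections lift by functional calculus. We obtain a functor $\QP\colon\SigmaC\to\QAlg$.
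\end{ex}

\begin{rem}
Finite-dimensional ancillas would not suffice. With $t^*=t$, the subspaces of $\mathbb C(t)^n$ form complete orthomodular lattices, on which complex matrices act subject to (Q1) and (Q2). The case $n=1$ would force $\A=\mathbb C$, yet $\mathbb C(t)^2$ contains nonconstant lines.
\end{rem}

For the rest of this section, we fix a quantum $\sigma$-algebra $L$.

\subsection{Lifting along isometries}

We write $S\equiv T$ \emph{on $p$} if $(S-T)[p]=0$. By (Q2), this implies $S[p]=T[p]$.

\begin{defn}
An operator $W\in\BB$ is \newterm{isometric on} $g\in L$ if $(1-W^*W)[g]\perp g$.
\end{defn}

This is unaffected by replacing $W$ with $W'\equiv W$ on $g$, as one sees from
\[
W^*W-W'^*W'=W^*(W-W')+(W-W')^*W'.
\]

\begin{lem}[Lifting]\label{lem:lift}
If $W$ is isometric on $g$ and $x\le W[g]$, then $x=W[y]$ for some $y\le g$.
\end{lem}

\begin{proof}
We first show that for any $p,q\in L$ there are $s\in L$ and $S,S'\in\BB$ with
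\begin{equation}\label{eq:split}
S[s]\le p,\qquad S'[s]\perp p,\qquad (S+S')[s]=q.
\end{equation}
Put $t=(\iota_1+\iota_2)[q]\vee\iota_1[p]$ and $s=t\wedge\neg\iota_1[p]$. By orthomodularity $t=s\vee\iota_1[p]$, so that $\pi_2[s]=\pi_2[t]=q$. Moreover $(\pi_2-\pi_1)[s]\le(\pi_2-\pi_1)[t]=p$, and $\pi_1[s]\perp p$ by (Q1). So we can take $S=\pi_2-\pi_1$ and $S'=\pi_1$.

Now let $\Gamma=(1;W)$, and apply \eqref{eq:split} with $p=\Gamma[g]$ and $q=\iota_2[x]$. Put $X=\pi_1S$ and $Z=\pi_2(S+S')$, so that $X[s]\le g$ and $Z[s]=x$. Since $(1-\Gamma\pi_1)\Gamma=0$ and $(1-\iota_2\pi_2)\iota_2=0$, we have $S\equiv\Gamma X$ and $S+S'\equiv\iota_2Z$ on $s$. Hence
\[
\Gamma^*S'\equiv W^*Z-(1+W^*W)X\quad\text{on }s.
\]
This operator maps $s$ into $\neg g$ by (Q1), and $(1-W^*W)X$ does so by hypothesis. Their sum is $W^*(Z-2WX)$, so $(Z-2WX)[s]\perp W[g]$. But both $Z$ and $WX$ map $s$ into $W[g]$. Therefore $Z\equiv2WX$ on $s$, and $y=X[s]$ is as required.
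\end{proof}

Let $\mathsf F_0$ be the linear category whose objects are the elements of $L$, and whose morphisms $p\to q$ are the operators $T$ with $T[p]\le q$, modulo $\equiv$ on $p$. Let $\WW$ be the class of morphisms $W\colon p\to q$ that are isometric on $p$ and satisfy $W[p]=q$.

\begin{lem}\label{lem:ore}
\begin{enumerate}
\item Every $w\in\WW$ is monic and epic, and $wu\in\WW$ if and only if $u\in\WW$.
\item For $t\colon p\to q$ in $\mathsf F_0$ and $w\colon g\to q$ in $\WW$, there are $u\in\WW$ and $t'$ with $tu=wt'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $W\colon g\to q$ represent $w$. It is epic because $W[g]=q$. For $y,y'\le g$, the operator $1-W^*W$ maps $y$ into $\neg y'$, so
\[
W[y]\perp W[y']\iff y\perp y'.
\]
Thus $W[y]=0$ implies $y=0$, and $w$ is monic. Likewise, $W[y]=q$ implies $g\wedge\neg y\perp g$, and so $y=g$. Finally, if $U[r]\le g$, then $U^*(1-W^*W)U$ maps $r$ into $\neg r$. So $U$ is isometric on $r$ if and only if $WU$ is.

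(ii) After rescaling, $t$ is represented by a contraction $T$. The isometry $V=(T;(1-T^*T)^{1/2})$ maps $p$ into $q\oplus1=(W\oplus1)[g\oplus1]$, and $W\oplus1$ is isometric on $g\oplus1$. Lemma~\ref{lem:lift} gives $r\le g\oplus1$ with $(W\oplus1)[r]=V[p]$. Put $U=V^*(W\oplus1)$. Then $U[r]=p$, and $VU\equiv W\oplus1$ on $r$, so $U$ is isometric on $r$. Applying $\pi_1$ gives $TU\equiv W\pi_1$ on $r$, where $\pi_1[r]\le g$.
\end{proof}

\subsection{The algebra of fractions}

By Lemma~\ref{lem:ore}, $\WW$ admits a calculus of right fractions \cite[Chapter~I]{GZ}. That is, there is a linear category $\mathsf F$, with the same objects as $\mathsf F_0$, in which the members of $\WW$ are invertible and every morphism has the form $tw^{-1}$ with $t\in\mathsf F_0$ and $w\in\WW$. The functor $\mathsf F_0\to\mathsf F$ is faithful because $\WW$ consists of epimorphisms. We put
\[
\R=\mathsf F(1,1).
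\]
Let $i_p\colon p\to1$ be represented by the identity operator. The morphism $\nabla=\pi_1+\pi_2\colon p\oplus\neg p\to1$ belongs to $\WW$, since $1-\nabla^*\nabla$ maps $p\oplus\neg p$ to $\neg p\oplus p$. So in $\mathsf F$, the object $1$ is a biproduct with inclusions $i_p$ and $i_{\neg p}$. We write $\rho_p$ and $\rho_{\neg p}$ for its projections, and $P_p=i_p\rho_p\in\R$.

\begin{prop}\label{prop:ring}
The algebra $\R$ has an involution that makes $\BB\to\R$ a $*$-homomorphism, and there is a map $\ran\colon\R\to L$, such that:
\begin{enumerate}
\item $k^*f=0$ if and only if $\ran f\perp\ran k$, and $\ran(TP_p)=T[p]$;
\item $p\mapsto P_p$ is an order isomorphism onto the projections of $\R$, and $P_{\neg p}=1-P_p$;
\item every element of $\R$ has the form $TP_gS$ with $S,T\in\BB$;
\item for each $f\in\R$, the left ideal $\{T\in\BB\mid Tf=0\}$ is closed under strong limits of sequences.
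\end{enumerate}
\end{prop}

\begin{proof}
For $F\in\BB$, write $\cp hFg=\rho_hFi_g\colon g\to h$. If $F[g]\le h$, this is the morphism represented by $F$. In general it vanishes if and only if $Fi_g$ factors through $i_{\neg h}$. Clearing the denominator in such a factorization, we find
\begin{equation}\label{eq:zero}
\cp hFg=0\iff F[g]\perp h\iff\cp g{F^*}h=0.
\end{equation}
If $T[r]\le g$, inserting $1=P_g+P_{\neg g}$ gives
\begin{equation}\label{eq:prod}
\cp hFg\cp gTr=\cp h{FT}r,\qquad \cp r{T^*}g\cp g{F^*}h=\cp r{T^*F^*}h.
\end{equation}
It follows that $w=\cp hWg\in\WW$ has inverse $\cp g{W^*}h$.

Every morphism has a \emph{presentation} $f=v\cp hFgw^{-1}$ with $v,w\in\WW$. We set
\[
f^*=w\cp g{F^*}hv^{-1}.
\]
Let $u\colon g'\to g$ and $u'\colon h'\to h$ in $\WW$ be represented by $U$ and $U'$. By \eqref{eq:prod},
\[
u'^{-1}\cp hFgu=\cp{h'}{U'^*FU}{g'},\qquad u^{-1}\cp g{F^*}hu'=\cp{g'}{U^*F^*U'}{h'}.
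\]
So we may replace $(v,F,w)$ by $(vu',U'^*FU,wu)$ without changing $f$ or $f^*$. By Lemma~\ref{lem:ore}, any two presentations of parallel morphisms can in this way be given the same $v$ and $w$. Hence \eqref{eq:zero} shows that $f\mapsto f^*$ is well defined and conjugate-linear, and it is clearly involutive. Given a composite $fk$, write $w^{-1}k=\cp gTru^{-1}$ with $T[r]\le g$. Then $k=w\cp gTru^{-1}$ is a presentation, and \eqref{eq:prod} gives $(fk)^*=k^*f^*$. Since $i_p^*=\rho_p$, each $P_p$ is a projection.

Every $f\in\R$ can be written as $f=Ti_gw^{-1}=TP_gW^*$, which proves (iii). Put $\ran f=T[g]$. For $k=Si_hv^{-1}$ we have $k^*f=v\cp h{S^*T}gw^{-1}$, which vanishes if and only if $T[g]\perp S[h]$. The expression $TP_p=T\pi_1i_{p\oplus\neg p}\nabla^{-1}$ gives $\ran(TP_p)=T[p]$. Taking $k=P_q$ for all $q$ shows that $\ran f$ does not depend on the expression chosen for $f$. This proves (i).

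In particular, $P_{\neg q}P_p=0$ if and only if $p\le q$. A projection $f$ has the same left annihilator as $P_{\ran f}$ and therefore equals it, which proves (ii). Finally, $Tf=0$ if and only if $T[\ran f]=0$, so (iv) follows from (Q2).
\end{proof}

By (iv), an element $f\in\R$ is determined by the products $J_n^*f$. Taking adjoints, it is also determined by the products $fJ_n$. We use both facts freely.

\subsection{Norm and suprema}

\begin{lem}\label{lem:add}
If $v_n\in\R$ satisfy $v_m^*v_n=\delta_{mn}$, then there is an isometry $v\in\R$ with $vJ_n=v_n$ for all $n$.
\end{lem}

\begin{proof}
The columns $a_n^\pm=(J_n;\pm v_n)$ satisfy $(a_m^-)^*a_n^+=0$ for all $m$ and $n$. With $g=\sup_n\ran a_n^+$, we therefore have $P_ga_n^+=a_n^+$ and $P_ga_n^-=0$. As $2\iota_1J_n=a_n^++a_n^-$, the element $v=2\pi_2P_g\iota_1$ satisfies $vJ_n=v_n$. Then $J_m^*v^*vJ_n=\delta_{mn}$, so $v^*v=1$.
\end{proof}

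The elements $d^*d$ form a cone, because $(c;d)^*(c;d)=c^*c+d^*d$. With respect to the associated preorder, put
\[
\|f\|=\inf\{\lambda>0\mid f^*f\le\lambda^2\}.
\]
This is the usual seminorm of a quadratic module \cite{Cim}.

\begin{prop}
With this norm, $\R$ is a $C^*$-algebra.
\end{prop}

\begin{proof}
Submultiplicativity is immediate. Projections and elements of $\BB$ have finite norm, and hence so does every element, by Proposition~\ref{prop:ring}(iii). The triangle inequality follows from $(f+k)^*(f+k)\le(1+t)f^*f+(1+t^{-1})k^*k$ for $t>0$. The identities
\[
1-ff^*=(1-ff^*)^2+f(1-f^*f)f^*,\qquad 2(1-f^*f)=(1-f^*f)^2+\big(1-(f^*f)^2\big)
\]
give $\|f^*\|=\|f\|$ and $\|f\|^2\le\|f^*f\|$. So we have a $C^*$-seminorm.

Suppose that $\|f_n\|<1$ for all $n$, and write $1-f_n^*f_n=d_n^*d_n$. Apply Lemma~\ref{lem:add} to $v_n=(J_nf_n;J_nd_n)$, and put $f=\pi_1v$. Then $\|f\|\le1$ and $fJ_n=J_nf_n$, whence also $J_n^*f=f_nJ_n^*$. We write $f=\bigoplus_nf_n$. By rescaling, $\|\bigoplus_nf_n\|\le\sup_n\|f_n\|$. Let $C=\sum_n2^{-n}J_n\in\BB$.

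If $\|a\|=0$, then $c=(\bigoplus_n2^na)C$ satisfies $J_n^*c=a$ for every $n$. Thus $Xc=0$ for the injective operator $X=1-\sum_nJ_nJ_{n+1}^*$. Since $(X^*X+1/m)^{-1}X^*X\to1$ strongly, Proposition~\ref{prop:ring}(iv) gives $c=0$, and so $a=0$.

For completeness, it suffices to sum every series with $\|a_n\|<8^{-n}$. Put $s_N=C^*(\bigoplus_{n\ge N}4^na_n)C$, with zeros in the first $N-1$ places. Then $\|s_N\|\le2^{-N}$ and $s_N-s_{N+1}=a_N$. So $\sum a_n$ converges to $s_1$.
\end{proof}

\begin{thm}[Reconstruction]\label{thm:rec}
Every quantum $\sigma$-algebra is isomorphic to $\QP(\A)$ for some \cstars{} $\A$.
\end{thm}

\begin{proof}
We claim that if $f_n\in\R$ satisfy $\sum_{n\le N}f_nf_n^*\le1$ for all $N$, then there is a contraction $r$ with $rJ_n=f_n$. Fix $0<c<1$. The matrices $h_N=(\delta_{mn}-c^2f_m^*f_n)_{m,n\le N}$ satisfy $h_N\ge1-c^2$. Cholesky factorization gives an infinite upper triangular matrix $(u_{mn})$ whose truncations $u_N$ are invertible and satisfy $u_N^*u_N=h_N$. Explicitly, if $b$ is the new column of $h_{N+1}$ above the diagonal, then the new column of $u_{N+1}$ is $(u_N^*)^{-1}b$, followed by the square root of the Schur complement of $h_N$. The elements
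\[
v_n=\Big(cf_n\,;\sum_{m\le n}J_mu_{mn}\Big)
\]
satisfy $v_m^*v_n=\delta_{mn}$. Lemma~\ref{lem:add} yields $r=c^{-1}\pi_1v$ with $rJ_n=f_n$ and $\|r\|\le c^{-1}$. Since $r$ does not depend on $c$, the claim follows.

Clearly $rr^*\ge\sum_{n\le N}f_nf_n^*$ for all $N$. Let $b$ be another upper bound and $\varepsilon>0$. The claim, applied to $(b+\varepsilon)^{-1/2}f_n$, gives $\|(b+\varepsilon)^{-1/2}r\|\le1$, that is, $rr^*\le b+\varepsilon$. Hence $rr^*$ is the supremum of the partial sums. Up to translation and scaling, every bounded increasing sequence is of this form, so $\R$ is a \cstars{}.

For $f_n=e_{nn}$ we have $r=\sum e_{nn}J_n^*\in\BB$ and $rr^*=1$, so $E_N\nearrow1$. Thus $\R=\A^s$ for $\A=e_{11}\R e_{11}$. By Proposition~\ref{prop:ring}(i) and (ii), $p\mapsto P_p$ is an isomorphism $L\cong\QP(\A)$.
\end{proof}

\section{Equivalences and dualities}\label{sec:dual}

\subsection{Equivalence of \texorpdfstring{$\sigma C^*$-algebras and quantum $\sigma$}{sigma C*-algebras and quantum sigma}-algebras}

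We treat morphisms through a noncommutative version of the integration theorem \cite[Theorem~4.1.30]{FL}.

\begin{defn}
Let $L$ be a quantum $\sigma$-algebra and $\B$ a \cstars{}. A \newterm{$\B$-valued POVM} on $L$ is a map $\mu\colon L\to(\B^s)_+$ such that:
\begin{enumerate}
\item (normalization) $\mu(1)=1$;
\item ($\sigma$-additivity) $\sum_{n\le N}\mu(p_n)\nearrow\mu(\sup_np_n)$ for pairwise orthogonal $p_n$;
\item (covariance) $\mu(V[p])=V\mu(p)V^*$ for every isometry $V\in\BB$.
\end{enumerate}
\end{defn}

\begin{thm}[Integration]\label{thm:int}
Restricting $\phi^s$ to projections is a bijection between $\sigma$-cpu maps $\phi\colon\A\to\B$ and $\B$-valued POVMs on $\QP(\A)$.
\end{thm}

We write $\int x\,\mathrm d\mu$ for $\phi^s(x)$ when $\phi$ corresponds to $\mu$.

\begin{proof}
Since $V[p]=VpV^*$ for an isometry $V$, the restriction is a POVM. It determines $\phi$ by Fact~\ref{fact:basic}(ii). Conversely, let $\mu$ be a POVM.

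\emph{Partial isometries.} For a partial isometry $u\in\A^s$, define a projection $G_u$ and an element $\Phi(u)\in\B^s$ by
\[
G_u=\frac12\begin{pmatrix}u^*u&u^*\\u&uu^*\end{pmatrix},\qquad\Phi(u)=2\pi_2\,\mu(G_u)\,\iota_1.
\]
Let $V,V'\in\BB$ be isometries and let $p$ be a projection. Covariance under $V\oplus V'$, the flip and $\Delta=(1;1)/\sqrt2$, respectively, gives
\begin{equation}\label{eq:cov}
\Phi(V'uV^*)=V'\Phi(u)V^*,\qquad\Phi(u^*)=\Phi(u)^*,\qquad\Phi(p)=\mu(p).
\end{equation}
If $u$ and $u'$ have orthogonal initial projections and orthogonal final projections, then $G_{u+u'}=G_u+G_{u'}$, and so $\Phi(u+u')=\Phi(u)+\Phi(u')$. When $u\iota_1$ is an isometry, this applies to $u=(u\iota_1)\pi_1+(u\iota_2)\pi_2$. Together with the adjoint statement, we get
\begin{equation}\label{eq:res}
\Phi(u)\iota_1=\Phi(u\iota_1)\ \text{ if $u\iota_1$ is an isometry},\qquad
\pi_1\Phi(u)=\Phi(\pi_1u)\ \text{ if $\pi_1u$ is a coisometry}.
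\end{equation}

\emph{Linear extension.} For $\|x\|<1$, consider the Halmos dilation and put
\[
U_x=\begin{pmatrix}x&(1-xx^*)^{1/2}\\(1-x^*x)^{1/2}&-x^*\end{pmatrix},\qquad\Psi(x)=\pi_1\Phi(U_x)\iota_1.
\]
Then $U_x$ is unitary and $\Psi(x^*)=\Psi(x)^*$. If $v=(x;d)$ is any isometry, then $d=w(1-x^*x)^{1/2}$ for an isometry $w$. The isometry $u=(1\oplus w)U_x$ satisfies $u\iota_1=v$ and $\pi_1u=\pi_1U_x$. By \eqref{eq:res},
\begin{equation}\label{eq:dil}
\pi_1\Phi(v)=\pi_1\Phi(u)\iota_1=\Phi(\pi_1U_x)\iota_1=\Psi(x).
\end{equation}
Given a contraction $T\in\BB$, choose an isometry $V\in\BB$ with $\pi_1V=T\pi_1$. Applying \eqref{eq:dil} to $Vv$ gives $\Psi(Tx)=T\Psi(x)$. In particular $\Psi$ extends by homogeneity to $\A^s$, and this identity then holds for all $T$ and $x$. Taking $T=\pi_1+\pi_2$ and the element $(x;y)$ shows that $\Psi(x+y)=\Psi(x)+\Psi(y)$. Since $\Psi$ preserves adjoints, it is a $\BB$-bimodule map. It therefore acts entrywise by a linear map $\phi\colon\A\to\B$.

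For an isometry $v$, applying \eqref{eq:dil} to $\Delta v$ gives $\Psi(v)=\Phi(v)$. Hence $\Psi(1)=1$, and for a projection $p$,
\[
\Psi(2p-1)=\Phi\big(p-(1-p)\big)=\mu(p)-\mu(1-p)=2\mu(p)-1.
\]
So $\Psi$ extends $\mu$.

\emph{Positivity and $\sigma$-normality.} For $\|x\|<1$ and a projection $q$, the element $U_x(q\oplus0)U_x^*$ is a projection, and
\[
\Psi(xqx^*)=\pi_1\,\mu\big(U_x(q\oplus0)U_x^*\big)\,\iota_1.
\]
Taking $q=1$ shows that $\Psi$ is positive, so $\phi$ is completely positive. Let $a_n\nearrow a$ in $\A$, where we may assume $a_0=0$ and $a\le1/4$. Let $x\in\A^s$ have first row $((a_n-a_{n-1})^{1/2})_{n\ge1}$ and no other nonzero entries. Then $xE_nx^*=a_n$ and $xx^*=a$. Since $\mu$ preserves suprema of increasing sequences, the displayed formula with $q=E_n$ gives $\phi(a_n)\nearrow\phi(a)$.
\end{proof}

\begin{thm}\label{thm:equiv}
The functor $\QP\colon\SigmaC\to\QAlg$ is an equivalence of categories.
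\end{thm}

\begin{proof}
It is essentially surjective by Theorem~\ref{thm:rec}. A morphism $\QP(\A)\to\QP(\B)$ is a POVM, so it comes from a unique $\sigma$-cpu map $\phi$. This map preserves projections. Its multiplicative domain therefore contains all projections, and hence is all of $\A$.
\end{proof}

\begin{rem}
The projections of $\A$ correspond to the \emph{invariant} elements of $\QP(\A)$, namely those with $T[p]\le p$ for all $T$. In view of \cite[Theorem~4.1.34]{FL}, Boolean $\sigma$-algebras are thus equivalent to the quantum $\sigma$-algebras whose invariant elements form a distributive lattice.
\end{rem}

\subsection{Noncommutative measurable Gelfand duality}

\begin{defn}
A \newterm{quantum measurable space} $X=(\M_X,\Sigma_X)$ is a $W^*$-algebra $\M_X$ together with a set $\Sigma_X$ of projections in $\M_X\mathbin{\bar\otimes}\BB$ that contains $0$ and is closed under complements, countable orthogonal sums and the maps $T[-]$.

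A \newterm{measurable map} $f\colon X\to Y$ is a normal $*$-homomorphism $f^*\colon\M_Y\to\M_X$ such that $f^*\otimes\mathrm{id}$ maps $\Sigma_Y$ into $\Sigma_X$. This defines a category $\QMeas$.

A self-adjoint $a\in\M_X$ is \newterm{measurable} if $\chi_U(a)\otimes1\in\Sigma_X$ for all Borel sets $U\subseteq\mathbb R$. We write $\Linf(X)$ for the set of elements whose real and imaginary parts are measurable.
\end{defn}

The definition does not ask for sums or products of measurable elements to be measurable.

\begin{prop}\label{prop:linf}
The assignment $X\mapsto\Linf(X)$ is a bijection between quantum measurable spaces with $\M_X=\M$ and $\sigma$-closed $C^*$-subalgebras of $\M$. Its inverse is given by $\Sigma_X=\QP(\Linf(X))$. Moreover, the image of any $\sigma$-homomorphism $\phi\colon\A\to\M$ is such a subalgebra.
\end{prop}

\begin{proof}
Given $\phi$, the image of $\QP(\phi)$ defines a quantum measurable space $X$. If $p\otimes1\in\Sigma_X$, then its entry $p$ lies in $\phi(\A)$, so $\Linf(X)\subseteq\phi(\A)$ by the spectral theorem. The reverse inclusion follows from $\chi_U(\phi(a))=\phi(\chi_U(a))$.

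Conversely, let $X$ be given. Then $\Sigma_X$ is a quantum $\sigma$-algebra, and its inclusion into $\QP(\M)$ is a morphism by Remark~\ref{rem:first}. By Theorem~\ref{thm:equiv}, this inclusion is isomorphic to $\QP(\phi)$ for some $\phi\colon\A\to\M$. The kernel of $\phi$ contains no nonzero projection, so it vanishes. Hence $\Linf(X)=\phi(\A)$ is $\sigma$-closed, and $\Sigma_X=\QP(\phi(\A))$. The two paragraphs together give all the claims.
\end{proof}

In particular, $f$ is measurable if and only if $f^*$ maps $\Linf(Y)$ into $\Linf(X)$, so that $\Linf$ is a contravariant functor. For $\M=\ell^\infty(S)$, the $\sigma$-closed subalgebras correspond to the ordinary $\sigma$-algebras on $S$. Thus $\mathsf{Meas}$ is the full subcategory of $\QMeas$ on the $W^*$-algebras of this form, and there $\Linf$ has its usual meaning.

\begin{cor}[Loomis--Sikorski representation]
Every quantum $\sigma$-algebra is a homomorphic image of $\Sigma_X$ for some quantum measurable space $X$.
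\end{cor}

\begin{proof}
The morphism $\QP(\A^\infty)\to\QP(\A)$ is surjective by the construction in Lemma~\ref{lem:stab}.
\end{proof}

To obtain the commutative theorem as a special case, we allow the underlying $W^*$-algebras to be restricted. Let $\mathbf V$ be a class of $W^*$-algebras closed under isomorphisms, products and $W^*$-subalgebras. Let $\QMeas_{\mathbf V}$ be the full subcategory of those $X$ with $\M_X\in\mathbf V$.

\begin{thm}[Noncommutative measurable Gelfand duality]\label{thm:main}
There is a contravariant idempotent adjunction
\[
\QMeas_{\mathbf V}\big(X,\Spec_{\mathbf V}(\A)\big)\cong\SigmaC\big(\A,\Linf(X)\big).
\]
The map $\A\to\Linf(\Spec_{\mathbf V}(\A))$ is always surjective. It is an isomorphism if and only if $\A$ has an injective $\sigma$-homomorphism into a member of $\mathbf V$.
\begin{enumerate}
\item If $\mathbf V$ consists of the algebras $\ell^\infty(S)$, then the restriction to commutative $\A$ is the adjunction of \cite[Theorem~4.2.5]{FL}.
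\item If $\mathbf V$ consists of all $W^*$-algebras, we obtain a contravariant equivalence between $\sigma$-representable \cstars{}s and \newterm{sober} quantum measurable spaces, meaning those on which every $\mathbb C$-valued POVM is induced by a unique normal state of $\M_X$.
\end{enumerate}
\end{thm}

\begin{proof}
A $\sigma$-homomorphism $\phi\colon\A\to\M$ with $\M\in\mathbf V$ has a normal extension to $\A^{**}$, with kernel $(1-z_\phi)\A^{**}$ for a central projection $z_\phi$. Let $z$ be the supremum of all these projections, and put $W(\A)=z\A^{**}$. This algebra embeds normally into a product of members of $\mathbf V$, with one factor for each $z_\phi$. Hence $W(\A)\in\mathbf V$, and $\eta(a)=za$ is a $\sigma$-homomorphism. Every $\phi$ factors through $\eta$ by a unique normal $*$-homomorphism.

By Proposition~\ref{prop:linf}, there is a space $\Spec_{\mathbf V}(\A)$ on $W(\A)$ whose algebra of measurable elements is $\eta(\A)$. A normal $*$-homomorphism $f^*\colon W(\A)\to\M_X$ is measurable if and only if $f^*\eta$ takes values in $\Linf(X)$. This gives the natural bijection and the assertions about $\eta$. Since $\eta$ is injective for $\A=\Linf(X)$, the adjunction is idempotent.

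In case (i), we have $\QMeas_{\mathbf V}\simeq\mathsf{Meas}$, and adjoints are unique. In case (ii), Fact~\ref{fact:basic}(iv) identifies the normal states of $W(\A)$ with the $\sigma$-states of $\A$. The unit $W(\Linf(X))\to\M_X$ is an isomorphism if and only if it induces a bijection on normal states. By Theorem~\ref{thm:int}, this is sobriety.
\end{proof}

From now on, $\mathbf V$ is the class of all $W^*$-algebras, and we omit it.

\begin{rem}
Sobriety depends on $\mathbf V$. For instance, $\Spec(\Linf([0,1]))$ has underlying algebra $C([0,1])^{**}$, and $\Spec(L^\infty([0,1]))$ is not empty. The latter is unavoidable in a duality that includes type I factors. Indeed, the algebras fixed by an idempotent adjunction are closed under equalizers, and $L^\infty([0,1])$ is the fixed-point algebra of an inner automorphism of $\B(L^2([0,1]))$; compare \cite[Remark~3.2.30]{FL}.
\end{rem}

\subsection{With probabilistic morphisms}

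\begin{defn}
A \newterm{Markov kernel} $\mu\colon X\rightsquigarrow Y$ is an $\Linf(X)$-valued POVM on $\Sigma_Y$. Its composite with $\nu\colon Y\rightsquigarrow Z$ is $(\nu\circ\mu)(p)=\int\nu(p)\,\mathrm d\mu$.
\end{defn}

By Theorem~\ref{thm:int} and Proposition~\ref{prop:linf}, this defines a category $\QStoch$, on which $\Linf$ is a fully faithful contravariant functor to $\SigmaCcpu$. By \cite[Proposition~4.3.6]{FL}, it contains the usual category $\mathsf{Stoch}$ as a full subcategory.

\begin{thm}\label{thm:prob}
The adjunction of Theorem~\ref{thm:main}(ii) extends to an idempotent adjunction
\[
\QStoch\big(X,\Spec(\A)\big)\cong\SigmaCcpu\big(\A,\Linf(X)\big).
\]
It restricts to a contravariant equivalence between $\QStoch$ and the $\sigma$-representable \cstars{}s with $\sigma$-cpu maps.
\end{thm}

\begin{proof}
Since $\Linf$ is fully faithful and $\A\to\eta(\A)$ is surjective, it suffices to show that every $\sigma$-cpu map $\phi\colon\A\to\Linf(X)$ factors through $\eta(\A)$ by a $\sigma$-cpu map. Let $\tilde\phi\colon\A^{**}\to\M_X$ be the normal extension. For a normal state $\omega$ of $\M_X$, the composite $\omega\phi$ is a $\sigma$-state, so $\omega(\tilde\phi(1-z))=0$. Hence $\tilde\phi(1-z)=0$, and $\phi(a)=\tilde\phi(za)$ for all $a$. The restriction of $\tilde\phi$ to $\eta(\A)$ is the required map.
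\end{proof}

We call $X$ \newterm{atomic} if $\M_X$ is a product of type I factors and is generated by $\Linf(X)$. We call $X$ \newterm{Baire} if $\M_X=\C^{**}$ for a $C^*$-algebra $\C$, and $\Sigma_X$ is the smallest choice that makes all elements of $\C$ measurable. If $\C$ is separable, we call $X$ \newterm{standard Borel}.

\begin{cor}
The equivalence of Theorem~\ref{thm:prob} restricts to one between atomic spaces and purely $\sigma$-representable algebras. For both kinds of morphisms, Baire spaces are dual to Pedersen--Baire envelopes, and standard Borel spaces to the envelopes of separable $C^*$-algebras.
\end{cor}

\begin{proof}
If $X$ is atomic, the vector states of the factors restrict to a separating family of pure $\sigma$-states. Conversely, represent a purely $\sigma$-representable algebra on the direct sum of its irreducible $\sigma$-normal representations, one from each equivalence class. This representation is faithful and generates a product of type I factors.

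If $X$ is Baire, then $\Linf(X)=\C^\infty$ by Proposition~\ref{prop:linf}. A $\sigma$-state of $\C^\infty$ is determined by its restriction to $\C$, which has a unique normal extension to $\C^{**}$. So $X$ is sober.
\end{proof}

\subsection{Tensor products}

Let $X\otimes Y$ have underlying algebra $\M_X\mathbin{\bar\otimes}\M_Y$, with the smallest $\Sigma$ that makes the maps to $X$ and $Y$ measurable. For classical spaces, this is the usual product. In general, $\Linf(X\otimes Y)$ is the $\sigma$-closure of $\Linf(X)\otimes_{\min}\Linf(Y)$.

\begin{prop}\label{prop:tensor}
This product makes $\QStoch$ a symmetric monoidal category. By transport of structure, the symmetric monoidal equivalence of \cite[Proposition~5.2.1]{FL} extends to all $\sigma$-representable \cstars{}s.
\end{prop}

\begin{proof}
Let $\phi\colon\Linf(X)\to\Linf(X')$ and $\psi\colon\Linf(Y)\to\Linf(Y')$ be $\sigma$-cpu. It suffices to extend $\phi\otimes\psi$ to a $\sigma$-cpu map $\Linf(X\otimes Y)\to\Linf(X'\otimes Y')$. Such an extension is unique, so functoriality and naturality of the coherence isomorphisms can be checked on elementary tensors.

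Write $\hat X=\Spec(\Linf(X))$. By the proof of Theorem~\ref{thm:prob}, $\phi$ and $\psi$ extend normally to $\M_{\hat X}$ and $\M_{\hat Y}$. The tensor product of these extensions maps $\Linf(\hat X\otimes\hat Y)$ into $\Linf(X'\otimes Y')$. It remains to show that the $\sigma$-homomorphism $\theta\colon\Linf(\hat X\otimes\hat Y)\to\Linf(X\otimes Y)$ is bijective. It is surjective because its image is $\sigma$-closed.

Suppose that $\theta(x)=0$. The slices of $x$ by normal states lie in $\Linf(X)$ and $\Linf(Y)$, since this property defines a $\sigma$-closed subspace containing the minimal tensor product. For a normal state $\omega$ of $\M_X$, the element $(\omega\otimes\mathrm{id})(x)\in\Linf(Y)$ vanishes in $\M_Y$, so it is zero. For a normal state $\omega'$ of $\M_{\hat Y}$, the element $(\mathrm{id}\otimes\omega')(x)\in\Linf(X)$ is therefore annihilated by every such $\omega$, so it is zero too. Hence $x=0$.
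\end{proof}

\section{Baire measurable spaces and Stone spaces}\label{sec:baire}

We return to the commutative case. The Baire envelope of a Boolean algebra is the Baire $\sigma$-algebra of its Stone space. We show that not every Baire $\sigma$-algebra is of this form.

\subsection{A family of compact spaces}

Let $Q$ be a nonempty compact metrizable space. Let $z\mapsto F_z$ be a continuous surjection from the Cantor set $Z$ onto the hyperspace of nonempty closed subsets of $Q$. Choose a set $I\subseteq2^{\omega_1}$ of cardinality $\aleph_2$, and put
\[
\Lambda=\omega_1\times\omega_1\times2,\qquad S_i=\{(\alpha,\beta,i(\alpha))\mid\alpha,\beta<\omega_1\}\subseteq\Lambda\quad(i\in I).
\]
Then $S_i\setminus S_{i'}$ is uncountable for $i\ne i'$. Give $I$ and $\Lambda$ the discrete topology, and let $U$ and $V$ be the one-point compactifications of $I\times Q$ and $\Lambda\times Z$.

\begin{defn}
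$K(Q)\subseteq U\times V$ consists of the pairs with a coordinate equal to $\infty$, and the pairs $((i,x),(\lambda,z))$ with $\lambda\in S_i$ and $x\in F_z$.
\end{defn}

This is a closed subspace of weight $\aleph_2$. Its covering dimension is $\dim Q$, since it contains $Q$, while $\dim U=\dim Q$ and $\dim V=0$.

For countable $M\subseteq I\sqcup\Lambda$, let $r_M\colon K(Q)\to K(Q)$ replace by $\infty$ each coordinate whose index is not in $M$. This map is continuous and has metrizable image $K_M$. By the Stone--Weierstrass theorem, every Baire set is a union of fibers of some $r_M$.

\subsection{Baire isomorphisms and dimension}

We use Marde\v si\'c's factorization theorem \cite{Mar}: a continuous map from a compact Hausdorff space of dimension at most $d$ to a compact metrizable space factors through a continuous surjection onto a compact metrizable space of dimension at most $d$.

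\begin{thm}\label{thm:dim}
Every compact Hausdorff space that is Baire isomorphic to $K(Q)$ has dimension at least $\dim Q$.
\end{thm}

\begin{proof}
Let $\tau$ be a compact Hausdorff topology on $K(Q)$ with the same Baire sets and finite dimension $d$. Call a countable set $M$ \emph{good} if $K_M$ carries a compact metrizable topology $\tau_M$, of dimension at most $d$, such that $r_M$ is continuous from $\tau$ to $\tau_M$.

Every countable set $M_0$ is contained in a good one. Indeed, given $M_k$, the fibers of $r_{M_k}$ are separated by countably many Baire sets, and hence by countably many $\tau$-continuous functions. So there is a $\tau$-continuous surjection $g_k$ onto a compact metrizable space $Y_k$ of dimension at most $d$, through which $g_{k-1}$ (if $k>0$) and the set map $r_{M_k}$ factor. In turn, $g_k$ factors as a set map through $r_{M_{k+1}}$ for some countable $M_{k+1}\supseteq M_k$. For $M=\bigcup_kM_k$, the map $r_M$ has the same fibers as the $\tau$-continuous surjection onto $\varprojlim Y_k$. This limit has dimension at most $d$, so $M$ is good.

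For each $\lambda\in\Lambda$, choose a good set $N_\lambda\ni\lambda$. Since $|\Lambda|=\aleph_1$, some $i\in I$ lies in no $N_\lambda$. Choose a good set $M\ni i$. For $\lambda\in S_i\setminus M$ and $z\in Z$, the fiber of $r_{N_\lambda}$ over $(\infty,(\lambda,z))$ is $\tau$-compact. Its image under $r_M$ is therefore $\tau_M$-closed, and this image is
\[
\{(\infty,\infty)\}\cup\{((i',x),\infty)\mid i'\in I\cap M,\ i'\notin N_\lambda,\ \lambda\in S_{i'},\ x\in F_z\}.
\]
Intersect these sets over all $\lambda\in S_i\setminus M$. The index $i$ survives. No other index $i'$ does, because $S_i\setminus S_{i'}$ is uncountable. Hence
\[
\{(\infty,\infty)\}\cup\{((i,x),\infty)\mid x\in F\}
\]
is $\tau_M$-closed for every closed $F\subseteq Q$.

Taking $F=Q$ shows that $Y=\{((i,x),\infty)\mid x\in Q\}$ is the complement of a point in a compact metrizable space, so it is $\sigma$-compact. Letting $F$ vary shows that the obvious bijection $Y\to Q$ is continuous. Thus $Q$ is a countable union of compact sets, each homeomorphic to a closed subset of $(K_M,\tau_M)$. The countable sum theorem for dimension gives $\dim Q\le d$.
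\end{proof}

\begin{cor}
For $d=0,1,\ldots,\infty$, the Baire measurable spaces of compact Hausdorff spaces of dimension at most $d$ form a strictly increasing chain of classes. In particular, the Baire $\sigma$-algebra of $K([0,1])$ is not isomorphic to the Baire envelope of any Boolean algebra.
\end{cor}

\begin{proof}
Take $Q=[0,1]^d$. For the second claim, Baire measurable spaces are sober in the classical sense \cite[Remark~2.3.5]{FL}, so an isomorphism of their $\sigma$-algebras is induced by a Baire isomorphism.
\end{proof}

By Kuratowski's theorem, such examples cannot have countable weight. We do not know whether ZFC provides one of weight $\aleph_1$.

\end{document}
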